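\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\MP}{\mathcal P}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{A short proof of finite rigidity for the pants graphs of punctured spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Maungchang's theorem that the pants graph of the $n$-punctured sphere has a finite subgraph whose embeddings into pants graphs of punctured spheres all come from embeddings of surfaces. The argument takes place around a single pants decomposition and needs no induction on $n$. For $n\geq 5$, the subgraph it produces has at most $18n-70$ vertices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S_{0,n}$ be a sphere with $n$ punctures, and let $\MP(S_{0,n})$ be its pants graph, which records the pants decompositions of $S_{0,n}$ and the elementary moves between them (definitions are in Section~\ref{sec:background}).

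Apart from a few small surfaces, automorphisms of pants graphs come from homeomorphisms, by Margalit~\cite{Mar}, and injective simplicial maps between pants graphs come from embeddings, by Aramayona~\cite{Aramayona}. Following the work of Aramayona and Leininger~\cite{AL} on curve complexes, Maungchang~\cite{Mau} showed that in genus zero a finite subgraph already detects the embedding. We give a new proof of that result.

\begin{thm}[Maungchang]
\label{T:main}
Let $n\geq 4$. The graph $\MP(S_{0,n})$ has a finite subgraph $X_n$ such that, for all $m$, every injective simplicial map
\[
\phi:X_n\to\MP(S_{0,m})
\]
is induced by a $\pi_1$-injective embedding $f:S_{0,n}\to S_{0,m}$.

If $n\geq5$, then $\phi$ determines $f$ up to isotopy. If $n=4$, it determines $f$ up to isotopy and precomposition with an element of $\Mod(S_{0,4})$ that acts trivially on $\MP(S_{0,4})$.
\end{thm}

Here a map $\phi$ defined on a subgraph of $\MP(S_{0,n})$ is \textbf{induced} by $f$ if, for some multicurve $Q$ of deficiency $n-3$, the only component of $S_{0,m}-Q$ other than pairs of pants is $f(S_{0,n})$, and $\phi$ is a restriction of the map
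\[
f^Q(u)=f(u)\cup Q.
\]

The graph used in~\cite{Mau} has a vertex for every triangulation of an $n$-gon. Its rigidity is proved by induction, with separate arguments for $n=5$, $n=6$ and $n\geq7$, and with the help of the theorem that Farey subgraphs are totally geodesic~\cite{APS}. Hern\'andez Hern\'andez, Leininger and Maungchang~\cite{HLM} extended the result to all genera. For spheres they shorten one step of the case $n=5$ and keep the induction.

Most of the work in that induction goes into reconciling embeddings of many overlapping subsurfaces. We use only $n-4$ five-holed spheres, arranged in a row. The embeddings of two consecutive ones agree on their overlap up to a hyperelliptic involution, and two squares in $X_n$ rule the involution out. Since the pieces form a row, there is no further compatibility to check. The glued map is injective because a path in a tree that never backtracks is embedded. This gluing argument is the new part of the proof. We quote only textbook facts about curves and arcs on surfaces.

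The other ingredients have precedents, although we prove them all. Our $X_5$ is a subgraph of Maungchang's. From~\cite{Mau} we also take the ideas of attaching both triangles to an edge, of propagating a choice between them around a pentagon, and of excluding an involution by following a hole. Lemmas~\ref{lem:neighbors}, \ref{lem:two}, \ref{lem:square} and~\ref{lem:pentagon} are versions of results on short paths and cycles in~\cite{Luo,Mar,Aramayona,HLM}. The adjacency of curves in a pants decomposition is used to prove rigidity in~\cite{SK,Aramayona}.

{\bf Outline of the paper.} Section~\ref{sec:background} describes short cycles in the pants graph and settles the case $n=4$. The graph $X_n$ is built in Section~\ref{sec:construction}. Section~\ref{sec:five} produces the embedding for $n=5$, and Section~\ref{sec:general} completes the proof.

\section{Background and definitions}
\label{sec:background}

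All surfaces have genus zero, and a \textbf{hole} is a puncture or a boundary circle. We use punctures when discussing arcs and boundary circles when gluing. Homeomorphisms may permute holes and reverse orientation, and isotopies may move the boundary, so the two models have the same extended mapping class group $\Mod^\pm$.

A \textbf{curve} is an isotopy class of simple closed curves with at least two holes on each side, and $i(\cdot,\cdot)$ denotes geometric intersection number. A \textbf{multicurve} on $S=S_{0,n}$ is a set $Q$ of disjoint curves, and its \textbf{deficiency} is $n-3-|Q|$. The multicurves of deficiency zero are the \textbf{pants decompositions}; they cut $S$ into three-holed spheres, or \textbf{pairs of pants}. They are the vertices of the \textbf{pants graph} $\MP(S)$, whose edges are the \textbf{elementary moves}: one curve $a$ is replaced by a curve $b$ with $i(a,b)=2$. Vertices $u,v$ \textbf{differ in $r$ curves} if $|u-v|=r$. Embedded cycles of length $3$, $4$ and $5$ are \textbf{triangles}, \textbf{squares} and \textbf{pentagons}. A \textbf{chord} of a cycle is an edge of $\MP(S)$ joining two of its nonconsecutive vertices.

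We use the following standard descriptions of $S_{0,4}$ and $S_{0,5}$; see \cite[Chapters 1 and 2]{FM} and \cite[Section 3]{Minsky} for background.

\begin{enumerate}
\item[(F1)] $\MP(S_{0,4})$ is the Farey graph, the $1$-skeleton of an ideal triangulation of the hyperbolic plane. Thus every edge lies in exactly two triangles, and every cycle of length at least $4$ has a chord. The powers of a half-twist about a curve act transitively on the neighbors of that curve.

\item[(F2)] Adjacent curves $a,b\in\MP(S_{0,4})$ cut $S_{0,4}$ into four regions with one hole each. Thus each hole is separated by both $a$ and $b$ from exactly one other hole.

\item[(F3)] $\Mod^\pm(S_{0,4})$ acts transitively on ordered triangles. Their common stabilizer is the hyperelliptic group $K\cong(\BZ/2\BZ)^2<\Mod(S_{0,4})$, which acts trivially on $\MP(S_{0,4})$ and freely on the four holes. Thus two homeomorphisms between four-holed spheres are isotopic if they agree on the three curves of a triangle and on one hole.

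\item[(F4)] A curve on $S_{0,5}$ bounds a unique twice-punctured disk, and we identify it with the arc in this disk joining the two punctures. We represent arcs by geodesics of a finite-area hyperbolic metric, so that any two are in minimal position. Distinct curves are disjoint exactly when their arcs neither cross nor share an endpoint. They intersect twice exactly when their arcs share one endpoint and do not cross.
\end{enumerate}

For a multicurve $R$ of deficiency $1$, let $\MP_R$ be the subgraph of $\MP(S)$ spanned by the vertices containing $R$. It is a copy of the pants graph of the four-holed sphere in $S-R$.

\begin{lem}
\label{lem:neighbors}
\begin{enumerate}
\item[(1)] Let $R$ have deficiency $1$. A vertex outside $\MP_R$ that is adjacent to $R\cup\{a\}$ contains $a$, and has no other neighbor in $\MP_R$. Hence every triangle of $\MP(S)$ lies in some $\MP_R$, and every edge lies in exactly two triangles.
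\item[(2)] If the vertices $Q\cup\{a,b\}$ and $Q\cup\{c,d\}$ differ in two curves, then each common neighbor has the form $Q\cup\{x,y\}$ with $x\in\{a,b\}$ and $y\in\{c,d\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A move that leaves $\MP_R$ removes a curve of $R$, so it keeps $a$. A second neighbor $R\cup\{b\}$ would force the vertex to contain $b$ as well, but distinct curves on a four-holed sphere intersect. The last assertion follows from this and (F1).

(2) Each of the two moves must remove one of $a,b$ and introduce one of $c,d$.
\end{proof}

\begin{prop}
\label{prop:four}
Theorem~\ref{T:main} holds for $n=4$, with $X_4$ any triangle.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:neighbors}(1), the triangle $\phi(X_4)$ lies in $\MP_Q$ for a multicurve $Q$ of deficiency $1$, necessarily the intersection of its vertices. By (F3), some homeomorphism onto the four-holed sphere in $S_{0,m}-Q$ induces $\phi$, and it is unique up to isotopy and $K$.
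\end{proof}

\begin{lem}
\label{lem:two}
Nonconsecutive vertices of a chordless square or pentagon differ in exactly two curves.
\end{lem}

\begin{proof}
They are two moves apart, so they differ in at most two curves. Suppose that they are $u=R\cup\{a\}$ and $w=R\cup\{b\}$. They divide the cycle into two paths of length at most $3$, and by (F1) one of these leaves $\MP_R$. By Lemma~\ref{lem:neighbors}(1), that path has the form $u,z,z',w$ with both $z$ and $z'$ outside $\MP_R$, and $a\in z$, $b\in z'$. Since $a$ and $b$ intersect, the move from $z$ to $z'$ replaces $a$ by $b$. So $i(a,b)=2$, and $uw$ is a chord.
\end{proof}

\begin{lem}
\label{lem:square}
Consider two moves from a vertex $v$, replacing $x$ by $\bar x$ and $y$ by $\bar y$. They are edges of a chordless square if and only if no pair of pants of $v$ has both $x$ and $y$ on its boundary (so in particular $x\neq y$). The fourth vertex of such a square must be $(v-\{x,y\})\cup\{\bar x,\bar y\}$.
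\end{lem}

\begin{proof}
If there is no such pair of pants, the moves take place in four-holed spheres with disjoint interiors. They commute and span a chordless square.

Conversely, suppose that they lie on a chordless square. Lemma~\ref{lem:two} gives $x\neq y$, so we may write $v=Q\cup\{x,y\}$. The fourth vertex is a common neighbor of $Q\cup\{\bar x,y\}$ and $Q\cup\{x,\bar y\}$ other than $v$. By Lemma~\ref{lem:neighbors}(2) it is $Q\cup\{\bar x,\bar y\}$, so $\bar x$ and $\bar y$ are disjoint. A pair of pants bounded by both $x$ and $y$ would contain an essential arc of $\bar x$ from $x$ to itself and an essential arc of $\bar y$ from $y$ to itself. Two such arcs always cross.
\end{proof}

View $S_{0,5}$ as two ideal hyperbolic pentagons, the faces $+$ and $-$, glued along their sides. Label the punctures $p_j$, $j\in\BZ/5\BZ$, in cyclic order, and let $s_j$ be the side joining $p_{j+2}$ to $p_{j+3}$; see Figure~\ref{F:pieces}. By (F4), the five vertices $\{s_j,s_{j+2}\}$ span a chordless pentagon $Z\subset\MP(S_{0,5})$. Its edges are the edges $E_j$ from $\{s_j,s_{j-2}\}$ to $\{s_j,s_{j+2}\}$.

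\begin{lem}
\label{lem:pentagon}
An injective simplicial map $\phi:Z\to\MP(S_{0,m})$ with chordless image is induced by an embedding.
\end{lem}

\begin{proof}
Travel around $\phi(Z)$. By Lemma~\ref{lem:two}, a curve introduced by one move survives the next. It is removed by the move after that. Otherwise, these three moves would replace three different curves of the starting vertex by curves crossing them, giving two vertices that differ in three curves. It follows that all five vertices contain a multicurve $Q$ of deficiency $2$, and that
\[
\phi(\{s_j,s_{j+2}\})=Q\cup\{t_j,t_{j+2}\},
\]
where $t_j$ is the curve outside $Q$ shared by the ends of $\phi(E_j)$. In particular $i(t_j,t_{j+2})=0$, and $i(t_j,t_{j+1})=2$ because $\phi(E_{j-2})$ replaces $t_j$ by $t_{j+1}$.

The union of the $t_j$ is connected, so it lies in one component $Y$ of $S_{0,m}-Q$. Since $Q\cup\{t_0,t_2\}$ is a pants decomposition, $Y$ is a five-holed sphere and the other components are pairs of pants. Apply (F4) in $Y$. The arcs $t_j$ do not cross, consecutive ones share one endpoint, and nonconsecutive ones share none. So they form an embedded circle through the five punctures. By the Schoenflies theorem there is a homeomorphism $f:S_{0,5}\to Y$ with $f(s_j)=t_j$ for all $j$. Then $f^Q=\phi$ on $Z$.
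\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[font=\small]
\begin{scope}
\foreach \j in {0,1,2,3,4}{
  \coordinate (p\j) at ({90-72*\j}:1.7);
  \fill (p\j) circle (1.8pt);
  \node at ({90-72*\j}:2.05) {$p_{\j}$};
  \node at ({270-72*\j}:1.68) {$s_{\j}$};
}
\draw (p0)--(p1)--(p2)--(p3)--(p4)--cycle;
\draw[thick] (p4)--(p1);
\draw[thick,dashed] (p0)--(p2);
\node at (-0.6,0.2) {$d_0^+$};
\node at (0.35,-0.65) {$d_1^-$};
\end{scope}
\begin{scope}[xshift=6.3cm]
\draw[very thick] (0,0.5)--(0,-0.5);
\draw (0,0.5)--(-1.2,1)--(-2.1,0)--(-1.2,-1)--(0,-0.5);
\draw (0,0.5)--(1.2,1)--(2.1,0)--(1.2,-1)--(0,-0.5);
\draw[dashed] (-1.2,1)--(0,1.8)--(1.2,1);
\draw[dashed] (-1.2,-1)--(0,-1.8)--(1.2,-1);
\foreach \x/\y in {0/0.5,0/-0.5,-1.2/1,-2.1/0,-1.2/-1,1.2/1,2.1/0,1.2/-1,0/1.8,0/-1.8}
  \fill (\x,\y) circle (1.8pt);
\node at (0,0.85) {$P$};
\node at (0,-0.88) {$P_i$};
\node at (-1,0) {$Z^{i-1}$};
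\node at (1,0) {$Z^{i}$};
\end{scope}
\end{tikzpicture}
\caption{(Left) Arcs on $S_{0,5}$. (Right) Two consecutive pentagons of $X_n$, and the two squares that join them.}
\label{F:pieces}
\end{center}
\end{figure}

\section{The construction of $X_n$}
\label{sec:construction}

Call an edge of a subgraph $X\subset\MP(S)$ \textbf{thick} if both triangles on it lie in $X$. Thick edges allow us to apply the lemmas above to the image of $X$.

\begin{lem}
\label{lem:thick}
Let $C\subset X$ be a chordless square with a thick edge, or a chordless pentagon with all edges thick. Then $\phi(C)$ is chordless for every injective simplicial map $\phi:X\to\MP(S_{0,m})$.
\end{lem}

\begin{proof}
A chord would give a triangle $\phi(u)\phi(v)\phi(w)$ with $u,v,w\in C$ and $uv$ thick. The only two triangles on $\phi(u)\phi(v)$ are the images of the two triangles on $uv$. By injectivity $uvw$ is one of the latter, so $C$ has a chord.
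\end{proof}

On $S_{0,5}$, let $d_j^\pm$ be the diagonal from $p_{j-1}$ to $p_{j+1}$ in the face $\pm$, and put
\[
A_j^\pm=\{s_j,d_j^\pm\},\qquad B_j=\{d_j^+,d_{j+1}^-\}.
\]
By (F4) these are pants decompositions, $A_j^+$ and $A_j^-$ are the third vertices of the two triangles on $E_j$, and $A_j^+,B_j,A_{j+1}^-$ is a path. Define $X_5$ to be the union of $Z$, these ten triangles and these five paths. It has $20$ vertices, and every edge of $Z$ is thick in it.

Now let $n\geq5$ and $k=n-3$. Cut $S_{0,n}$ into a row of pairs of pants $U_0,\dots,U_k$ along a pants decomposition $P=\{a_1,\dots,a_k\}$, where $a_i=U_{i-1}\cap U_i$. Consider the four-holed and five-holed spheres
\[
W_i=U_{i-1}\cup U_i\quad(1\leq i\leq k),\qquad Y_i=W_i\cup W_{i+1}\quad(1\leq i<k).
\]
Choose a neighbor $b_i$ of $a_i$ in each $\MP(W_i)$ so that
\begin{equation}
\label{eq:separate}
\text{for $1<i<k$, both $a_i$ and $b_i$ separate $a_{i-1}$ from $a_{i+1}$.}
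\end{equation}
(If a neighbor fails this condition, its image under a half-twist of $W_i$ about $a_i$ satisfies it.) Let $P_i$ be obtained from $P$ by replacing $a_i$ with $b_i$.

For $1\leq i<k$, choose a homeomorphism $h_i:S_{0,5}\to Y_i$ with
\[
h_i:(s_1,s_2,s_3,s_4)\mapsto(a_i,b_i,b_{i+1},a_{i+1}).
\]
To find one, first send $s_1,s_4$ to $a_i,a_{i+1}$. By (F1), half-twists of $Y_i$ about $a_i$ then correct the image of $s_2$ without moving the other three images. Half-twists about $a_{i+1}$ do the same for $s_3$.

Put $R_i=P-\{a_i,a_{i+1}\}$, and let $X^i$ and $Z^i$ be the images of $X_5$ and $Z$ under $u\mapsto h_i(u)\cup R_i$. The pentagon $Z^i$ contains the edges $PP_i$ and $PP_{i+1}$. So for $1<i<k$, the graphs $X^{i-1}$ and $X^i$ share the edge $PP_i$ and both triangles on it.

Let $v$ be either end of this edge. The other edge of $Z^{i-1}$ at $v$ removes $a_{i-1}$, and the other edge of $Z^i$ at $v$ removes $a_{i+1}$. By \eqref{eq:separate} and Lemma~\ref{lem:square}, these two edges lie on a chordless square $C_i(v)$; see Figure~\ref{F:pieces}. Define
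\[
X_n=\bigcup_{1\leq i<k}X^i\ \cup\bigcup_{1<i<k}\bigl(C_i(P)\cup C_i(P_i)\bigr).
\]
For $n=5$ this is just a copy of $X_5$. Each further $X^i$ adds at most $16$ vertices and each square adds at most one, so $X_n$ has at most $20+18(n-5)=18n-70$ vertices.

\section{The proof for $S_{0,5}$}
\label{sec:five}

\begin{lem}
\label{lem:five}
Every injective simplicial map $\phi:X_5\to\MP(S_{0,m})$ is induced by an embedding.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:thick} and~\ref{lem:pentagon}, there are $f$ and $Q$ with $\phi=f^Q$ on $Z$. Both maps send the two triangles on $E_j$ to the two triangles on $\phi(E_j)$, so there are signs $\epsilon_j$ with
\[
\phi(A_j^{+})=f^Q(A_j^{\epsilon_j}),\qquad \phi(A_j^{-})=f^Q(A_j^{-\epsilon_j}).
\]
The reflection exchanging the two faces of $S_{0,5}$ fixes $Z$ pointwise and swaps $A_j^+$ with $A_j^-$. Precomposing $f$ with it if necessary, we assume that $\epsilon_0=+$.

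The vertex $\phi(B_j)$ is adjacent to $\phi(A_j^+)$ and $\phi(A_{j+1}^-)$. By Lemma~\ref{lem:neighbors}(2), it equals $f^Q(\{x,y\})$ for some disjoint curves
\[
x\in\{s_j,\ d_j^{\epsilon_j}\},\qquad y\in\{s_{j+1},\ d_{j+1}^{-\epsilon_{j+1}}\}.
\]
Three of the four choices are excluded by (F4): the arcs $s_j,s_{j+1}$ share the endpoint $p_{j+3}$, the arcs $s_j,d_{j+1}^\pm$ share $p_{j+2}$, and the arcs $d_j^\pm,s_{j+1}$ share $p_{j-1}$. So $x$ and $y$ are the two diagonals. They would cross if they lay in the same face, and therefore $\epsilon_j=\epsilon_{j+1}$. Hence all signs are $+$, and then $\{x,y\}=B_j$. Thus $\phi=f^Q$ on $X_5$.
\end{proof}

\section{The general case}
\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{prop:four} we may take $n\geq5$. Let $\phi:X_n\to\MP(S_{0,m})$ be injective and simplicial. For $1\leq i<k$, Lemma~\ref{lem:five} gives a multicurve $Q_i$ of deficiency $2$ and a homeomorphism $f_i$ from $Y_i$ onto the five-holed sphere that $Q_i$ cuts out of $S_{0,m}$, such that
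\begin{equation}
\label{eq:local}
\phi(u)=f_i(u-R_i)\cup Q_i\qquad\text{for every vertex $u$ of $X^i$.}
\end{equation}
In particular $\phi(P)=Q_i\cup\{f_i(a_i),f_i(a_{i+1})\}$. Fix disjoint representatives of the curves of $\phi(P)$, and isotope each $f_i$ so that it carries $U_{i-1},U_i,U_{i+1}$ onto pairs of pants of $\phi(P)$.

\medskip
\noindent{\bf Agreement on overlaps.}
Let $1<i<k$. We claim that $f_{i-1}$ and $f_i$ have isotopic restrictions to $W_i=Y_{i-1}\cap Y_i$. Apply \eqref{eq:local} to a triangle on $PP_i$, which lies in both $X^{i-1}$ and $X^i$. It shows that both maps carry $W_i$ onto the four-holed sphere $W'$ supporting the move from $\phi(P)$ to $\phi(P_i)$, and that they agree on the three curves of a triangle of $\MP(W_i)$. Write $a',b'$ for the common images of $a_i,b_i$. By (F3), it remains to show that the two maps agree on one hole of $W_i$.

Consider the holes $x=f_{i-1}(a_{i-1})$ and $y=f_i(a_{i+1})$ of $W'$. For $v=P$ and for $v=P_i$, the two edges of $C_i(v)$ at $v$ are thick, so $\phi(C_i(v))$ is chordless by Lemma~\ref{lem:thick}. By \eqref{eq:local}, its two edges at $\phi(v)$ remove $x$ and $y$. By Lemma~\ref{lem:square}, no pair of pants of $\phi(P)$ or of $\phi(P_i)$ is bounded by both $x$ and $y$. In other words, both $a'$ and $b'$ separate $x$ from $y$. By \eqref{eq:separate}, they also both separate $x$ from the hole $f_{i-1}(a_{i+1})$. Now (F2) gives
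\[
f_{i-1}(a_{i+1})=y=f_i(a_{i+1}),
\]
which proves the claim.

\medskip
\noindent{\bf Existence.}
An isotopy of $W_i$ extends to $Y_i$ by means of a collar of $a_{i+1}$. So for $i=2,\dots,k-1$ in turn, we can isotope $f_i$ to equal $f_{i-1}$ on $W_i$. Since $Y_i$ meets $Y_1\cup\dots\cup Y_{i-1}$ exactly in $W_i$, the maps $f_i$ then combine into a continuous map $f:S_{0,n}\to S_{0,m}$ that is injective on each $Y_i$.

The dual graph of $\phi(P)$, with a vertex for each pair of pants and an edge for each curve, is a tree, because every curve on $S_{0,m}$ separates. The sequence $f(U_0),\dots,f(U_k)$ is a walk in this tree in which any three consecutive terms are distinct. It is therefore a geodesic, and $f(U_i)\cap f(U_j)=\emptyset$ whenever $|i-j|\geq2$. Hence $f$ is an embedding.

The multicurve $Q=\phi(P)-f(P)$ has deficiency $n-3$, and it cuts $S_{0,m}$ into the image of $f$ and pairs of pants. In particular $f$ is $\pi_1$-injective. Since $Q_i=Q\cup f(R_i)$, equation \eqref{eq:local} says that $\phi=f^Q$ on each $X^i$. Finally, $\phi$ and $f^Q$ both send each $C_i(v)$ to a chordless square, and they agree on three of its vertices. By Lemma~\ref{lem:square} they agree on the fourth. So $f$ induces $\phi$.

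\medskip
\noindent{\bf Uniqueness.}
No curve belongs to all of $P,P_1,\dots,P_k$. So for any embedding that induces $\phi$, the multicurve $Q$ is the intersection of the vertices of $\phi(X_n)$. Up to isotopy, two such embeddings therefore have the same image, and differ by a homeomorphism $g$ of $S_{0,n}$ that fixes every vertex of $X_n$.

Since $P-P_i=\{a_i\}$, we may assume that $g$ preserves each $a_i$, and hence each $W_i$. It fixes the three curves of a triangle of $\MP(W_i)$. As $k\geq2$, it also fixes a hole of $W_i$, namely $a_{i-1}$ or $a_{i+1}$. By (F3), $g|_{W_i}$ is isotopic to the identity. Thus $g$ preserves orientation and every boundary circle of every $U_i$, so it is isotopic to a product of powers of the Dehn twists about the $a_i$. But $g$ fixes $b_i$, which crosses $a_i$ and no other curve of $P$. So every exponent is zero, and $g$ is isotopic to the identity.
\end{proof}

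\end{document}
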